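\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\d}{\mathrm{d}}
\title{Competition Complexity of Matroid Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{competition complexity} of the matroid prophet inequality. An online algorithm sees $k$ independent copies of an instance, one after another, and must earn a $1-\epsilon$ fraction of what a prophet earns on one copy. For a single item, Brustle et al.\ (EC 2024) showed that the smallest such $k$ is $\Theta(\log\log(1/\epsilon))$, and they left matroids open.

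We show that the answer for matroids is also $\Theta(\log\log(1/\epsilon))$. For every matroid, whatever its rank, $2\log_2\log_2(1/\epsilon)+O(1)$ copies suffice. For linear matroids we determine the complexity up to an additive constant: it is $\log_2\log_2(1/\epsilon)\pm O(1)$. The method also applies to buying a minimum-cost basis, where it extends the single-choice bound of Azar and Biran (2026) to all matroids. Finally, we show that the intersection of two matroids can require $\Omega(1/(\epsilon\log(1/\epsilon)))$ copies.
\end{abstract}

\section{Introduction}

A prophet inequality compares an online algorithm, which sees independent random values one at a time, with a prophet who sees them all in advance. When one value may be selected, the algorithm can secure half of the prophet's expected reward, and no more~\cite{KS77}. Kleinberg and Weinberg~\cite{KW12} proved that the same factor is achievable when the selected elements must be independent in a matroid.

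In the spirit of Bulow and Klemperer~\cite{BK96}, one may ask how many extra opportunities make up for the missing half. Brustle, Correa, D\"utting, Ezra, Feldman and Verdugo~\cite{BCD+24} give the algorithm $k$ independent copies of the instance, called \emph{blocks}, while the prophet keeps only one. The \emph{$(1-\epsilon)$-competition complexity} is the least $k$ for which the algorithm can always earn a $1-\epsilon$ fraction of the prophet's reward. They proved that it is $\Theta(\log\log(1/\epsilon))$ for a single item.

Their bounds for combinatorial problems are exponentially weaker. They obtained $O(\log(1/\epsilon))$ for XOS auctions, and listed matroids and matchings as settings left open. Even for uniform matroids with IID values, the characterization of Cruz-Ossa et al.~\cite{CPV26} covers only single-threshold algorithms, which need order $\log(1/\epsilon)$ blocks at any fixed rank. Matroid constraints arise naturally, for values as well as for costs.

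\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Leasing a Network:}
An operator must lease a spanning tree of a network. Each week, every link is offered at a fresh random price, and each offer must be answered on the spot. How many weeks does the operator need in order to pay about as little as a buyer who could compare all offers of one week?
\end{tcolorbox}

The single-item argument does not carry over directly. There, the algorithm waits behind one threshold until the item is sold. In a matroid, different parts need different thresholds, and whether an element is useful may depend on a long circuit of other random elements. We are thus led to ask:
\begin{center}
\emph{Can an online algorithm approach the prophet doubly exponentially fast\\ in every matroid?}
\end{center}

\subsection{Our Contributions}

Our main result gives a positive answer. Throughout, $\log$ has base $2$ and $0<\epsilon\le 1/2$.

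\begin{theorem}\label{thm:main}
For every matroid and all independent value distributions, there is an online algorithm that uses $2\lceil\log\log(1/\epsilon)\rceil+28$ blocks and satisfies $\ALG\ge(1-\epsilon)\cdot\OPT$.
\end{theorem}

The algorithm is a sequential posted-price mechanism with random tie-breaking, and it works for any order of arrival inside a block. For linear matroids, which include graphic, transversal and laminar matroids, we also find the leading constant.

\begin{theorem}\label{thm:linear}
For linear matroids, $\lceil\log\log(1/\epsilon)\rceil+28$ blocks suffice. More than $\log\log(1/\epsilon)-3$ blocks are necessary, already in rank one.
\end{theorem}

Next we consider cost minimization, where a basis must be bought. Let $M$ be the ratio between the expected cost of the best fixed basis and that of the prophet. For costs in $[1,b]$ we have $M\le b$.

\begin{theorem}\label{thm:cost}
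For the minimum-cost basis problem in any matroid:
\begin{enumerate}
\item[(a)] $2\lceil\log\log(M/\epsilon)\rceil+29$ blocks suffice for $\ALG\le(1+\epsilon)\cdot\OPT$;
\item[(b)] for every $J\ge1$, $2J+1$ blocks suffice for $\ALG\le(2J+1)\cdot M^{2^{-J}}\cdot\OPT$.
\end{enumerate}
\end{theorem}

Part (a) has the optimal order, because Azar and Biran~\cite{AB26} proved a bound of $\Theta(\log\log(M/\epsilon))$ in rank one. Part (b) is a matroid counterpart of the $b^{(1-1/n)^n}$ guarantee of Li and Wu~\cite{LW26}. Their hard instance shows that the exponent cannot decay faster than geometrically in the number of blocks.

Lastly, these guarantees do not survive the addition of a second matroid.

\begin{theorem}\label{thm:two}
For bipartite matching with edge arrivals, which is the intersection of two partition matroids, the competition complexity is at least $1/(72\,\epsilon\ln(e/\epsilon))$.
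\end{theorem}

\subsection{A Technical Overview}

Our starting point is the analysis of multi-threshold algorithms by Li and Wu~\cite{LW26}. They bound each survival probability of the algorithm by a power of the prophet's cost, using H\"older's inequality and its pointwise companion. They then space the thresholds doubly exponentially, so that the product of the earlier survival bounds cancels the next threshold \cite[Lemmas 2.4, 2.5 and 4.3]{LW26}. We use the pointwise form of this idea.

For one item it reads as follows. Suppose the first $j$ thresholds are missed with probabilities $\theta_1,\dots,\theta_j$. The item is then unsold with probability $P_j=\theta_1\cdots\theta_j$. Lowering the threshold once more does harm only at value levels that the prophet itself misses with probability at least $\theta_{j+1}$. Relative to the prophet's own misses, the harm is $P_j/\theta_{j+1}$. Keeping this ratio fixed gives $P_{j+1}\approx P_j^2$. Doubly exponential quantiles also underlie the single-item proof of~\cite{BCD+24}.

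In a matroid we replace a threshold by a \emph{reserve}. For each value level $x$, this is a set $R_x$ that the elements above level $x$ are very likely to span. We accept an element only if it takes no rank away from the reserves of higher levels. Reserves are built like the chain decomposition of Feldman, Svensson and Zenklusen~\cite{FSZ16}. The role of the survival probability is played by the rank of $R_x$ that is still unfilled. We show that it shrinks by the factor $\theta_j$ in round $j$, even after contracting an arbitrary set.

The main difficulty is to pay for the rank released when we move to a smaller reserve. That rank can be far larger than the rank the prophet misses. For example, $d-1$ random elements of a large uniform matroid of rank $d$ span almost no other element, yet they miss only one unit of rank. We therefore define reserves using \emph{two} blocks, and charge the released rank to the gain
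\[
s(x)=\E[\text{rank of two blocks above }x]-\E[\text{rank of one block above }x].
\]
Round $j$ then costs $O(P_j/\theta_{j+1})\cdot s(x)$, and a short opening phase earns $s(x)$ in advance. In a linear matroid we can reserve arbitrary subspaces, and one block per round is enough.

\subsection{Related Works}

\paragraph{Competition Complexity.}
The study for prophet inequalities began with a single item and IID values~\cite{BCDV24}, and the block model is due to~\cite{BCD+24}. Ezra and Garbuz~\cite{EG24} showed that a uniformly random order of all copies gives $\Theta(\sqrt{\log(1/\epsilon)})$. Cruz-Ossa et al.~\cite{CPV26} solved the single-threshold case for several selections from IID values. We know of no earlier bound for general matroids.

\paragraph{Matroid Prophet Inequality.}
Posted prices under matroid constraints were studied by Chawla et al.~\cite{CHMS10}, and the optimal ratio for one block is due to~\cite{KW12}. The contention resolution scheme of~\cite{FSZ16} runs the greedy algorithm separately on the minors of a chain. Our opening phase is an adaptation of it. For edge arrivals in bipartite graphs, see Gravin and Wang~\cite{GW19}.

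\paragraph{Cost-Minimization Prophet Inequality.}
With one block, no constant ratio is possible even for IID costs~\cite{EHLM17}. Positive results are known under conditions on the hazard rate~\cite{LM24} and for bounded costs~\cite{LW26}. The parameter $M$ was introduced in rank one by Azar, Biran and Fiat~\cite{ABF26}.

\subsection{Organization}

Section~\ref{sec:prelim} defines the model and reserves. Sections~\ref{sec:general} and~\ref{sec:linear} treat general and linear matroids. Section~\ref{sec:cost} deals with costs, and Section~\ref{sec:two} with two matroids.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
We are given a matroid with ground set $E$ and rank function $r$, which we may assume has no loops. The elements have independent values $X_e\ge0$ with known distributions. A block is an independent copy of $(X_e)_{e\in E}$, and the blocks arrive one after another. The order inside a block is arbitrary, and may depend on the values in that block and in earlier ones.

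Each arrival is accepted or rejected irrevocably. The accepted arrivals must be copies of distinct elements that form an independent set $I$. We let $\ALG$ be their expected total value, and $\OPT<\infty$ the expected maximum value of an independent set in one block. We do not consider running time.

\paragraph{Notations.}
Write $r(S\mid T)=r(S\cup T)-r(T)$. This is non-increasing in $T$, and
\begin{equation}\label{eq:chain}
r(S\mid T)\le r(U\mid T)+r(S\mid T\cup U)\qquad\text{for all }S,T,U.
\end{equation}
For a sequence $e_1,e_2,\dots$ let $e_{<i}=\{e_1,\dots,e_{i-1}\}$. If $S$ is a prefix of the sequence, then $r(S\mid T)$ counts the $e_i\in S$ with $e_i\notin\spn(T\cup e_{<i})$.

To remove ties we replace values by \emph{scores}. Let $H$ be the average of the CDFs of the $X_e$, and put $Y_e=H(X_e-)+\xi_e\cdot(H(X_e)-H(X_e-))$, where the $\xi_e$ are independent and uniform on $[0,1]$. The average of the laws of the $Y_e$ is uniform on $[0,1]$, so no score has an atom. Hence, for each $z$, the events $X_e>z$ and $Y_e>H(z)$ agree almost surely.

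For $x\in[0,1]$, let $A_x=\{e:Y_e>x\}$, and let $A_x^c$ be the union of this set over $c$ independent blocks. The law of $A_x^c$ is continuous in $x$. Let $I_x$ be the set of elements accepted with a score above $x$. Since the greedy algorithm is optimal offline,
\[
\OPT=\int_0^\infty\E\big[r(A_{H(z)})\big]\,\d z,\qquad \ALG=\int_0^\infty\E\big[|I_{H(z)}|\big]\,\d z .
\]
Thus it is enough to prove that
\begin{equation}\label{eq:goal}
\E[|I_x|]\ge(1-\epsilon)\cdot\E[r(A_x)]\qquad\text{for all }x\in[0,1].
\end{equation}
Finally, define $s(x)=\E[r(A_x^2)]-\E[r(A_x)]$.

\paragraph{Reserves.}
Let $c\ge1$ be an integer and $0<\theta<1$. Take an ordered basis $e_1,\dots,e_d$ with levels $1>t_1\ge\dots\ge t_d\ge0$, and put $R_x=\{e_i:t_i\ge x\}$. We call $R=(R_x)_{x\in[0,1]}$ a \emph{$(c,\theta)$-reserve} if
\begin{enumerate}
\item[(R1)] $\Pr[e_i\notin\spn(e_{<i}\cup A^c_{t_i})]\le\theta$ for every $i$;
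\item[(R2)] $\Pr[e\notin\spn(R_x\cup A^c_x)]>\theta$ for every $x$ and every $e\notin\spn(R_x)$.
\end{enumerate}
Note that $R_x$ shrinks as $x$ grows, and that $R_0$ is a basis.

\begin{lemma}
A $(c,\theta)$-reserve exists.
\end{lemma}
\begin{proof}
For $e\notin\spn(S)$, the probability $\Pr[e\notin\spn(S\cup A_x^c)]$ is continuous and non-decreasing in $x$, and goes from $0$ to $1$. Let $\tau(e,S)<1$ be the largest $x$ at which it is at most $\theta$. Set $t_0=1$. For $i=1,\dots,r(E)$, choose $e_i\notin\spn(e_{<i})$ maximizing $\tau(e_i,e_{<i})$, and set $t_i=\min\{t_{i-1},\tau(e_i,e_{<i})\}$. Then (R1) holds.

For (R2), suppose $R_x$ is not a basis. Then $R_x=e_{<i}$ for an index $i$ with $t_i<x\le t_{i-1}$. Every $e\notin\spn(R_x)$ satisfies $\tau(e,R_x)\le\tau(e_i,R_x)=t_i<x$, as required.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $R$ be a $(c,\theta)$-reserve and $R'$ a $(c',\theta')$-reserve, where $c'\le c$ and $\theta'\le\theta$. Then $R'_x\subseteq\spn(R_x)$ for all $x$.
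\end{lemma}
\begin{proof}
We use induction along the ordered basis of $R'$. Let $e'_i\in R'_x$ and suppose $e'_{<i}\subseteq\spn(R_x)$. By (R1) for $R'$ we have $\Pr[e'_i\notin\spn(R_x\cup A_x^c)]\le\theta'\le\theta$. By (R2) for $R$, this forces $e'_i\in\spn(R_x)$.
\end{proof}

The next two lemmas compare a reserve with the prophet, from above and from below.

\begin{lemma}\label{lem:small}
For a $(c,\theta)$-reserve $R$ and any set $C$, we have $r(R_x\mid C)\le\frac{c}{1-\theta}\cdot\E[r(A_x\mid C)]$.
\end{lemma}
\begin{proof}
An index $i$ counted by $r(R_x\mid C\cup A^c_x)$ is also counted by $r(R_x\mid C)$, and it satisfies $e_i\notin\spn(e_{<i}\cup A^c_{t_i})$ because $t_i\ge x$. So (R1) gives $\E[r(R_x\mid C\cup A^c_x)]\le\theta\cdot r(R_x\mid C)$. By~\eqref{eq:chain} and the subadditivity of rank,
\[
r(R_x\mid C)\le c\cdot\E[r(A_x\mid C)]+\theta\cdot r(R_x\mid C).\qedhere
\]
\end{proof}

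\begin{lemma}\label{lem:large}
For a $(2,\theta)$-reserve $R$, we have $\E[r(A_x\mid R_x)]\le s(x)/\theta$.
\end{lemma}
\begin{proof}
Let $A$ and $A'$ be independent copies of $A_x$. The elements $e\in A'$ with $e\notin\spn(A\cup(A'-e))$ are jointly independent after contracting $A$, so there are at most $r(A'\mid A)$ of them. The event $e\notin\spn(A\cup(A'-e))$ is independent of the event $e\in A'$. By (R2), its probability exceeds $\theta$ whenever $e\notin\spn(R_x)$. Therefore
\[
s(x)=\E[r(A'\mid A)]\ge\theta\cdot\sum_{e\notin\spn(R_x)}\Pr[e\in A_x]\ge\theta\cdot\E[r(A_x\mid R_x)].\qedhere
\]
\end{proof}

\section{Online Algorithm for General Matroids}\label{sec:general}

The algorithm consists of an opening phase and a sequence of rounds. We analyze both through the potential
\[
\Phi_x(I,R)=|I_x|+r(R_x\mid I),
\]
which is the rank already obtained above level $x$ plus the rank still reserved for that level.

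\subsection{Rounds}

A round with a $(c,\theta)$-reserve $R$ lasts $c$ blocks.

\begin{tcolorbox}[title=Round with Reserve $R$]
\textbf{When an element $e$ arrives with score $y$:} accept it if and only if $e\notin\spn(I\cup R_y)$.
\end{tcolorbox}

The rule keeps $I$ independent. It is a posted price, since $R_y$ shrinks as $y$ grows.

\begin{lemma}\label{lem:round}
Condition on everything before the round. Let $I$ and $I'$ be the accepted sets at its start and at its end. For every $x$ and every fixed set $C$:
\begin{enumerate}
\item[(i)] $\Phi_x(I',R)\ge\Phi_x(I,R)$;
\item[(ii)] $\E[r(R_x\mid I'\cup C)]\le\theta\cdot r(R_x\mid I\cup C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider one acceptance, with score $y$. If $y>x$, the first term of $\Phi_x$ rises by one and the second falls by at most one. If $y\le x$, then $R_x\subseteq R_y$, so the element lies outside the span of $R_x$ and the current accepted set. In that case neither term changes.

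(ii) Every arrival with score $y$, accepted or not, lies in $\spn(I'\cup R_y)$. If $y>t_i$, then $R_y\subseteq e_{<i}$. Thus the set $A^c_{t_i}$ formed by the blocks of this round lies in $\spn(I'\cup e_{<i})$.

Now let $i$ be an index counted by $r(R_x\mid I'\cup C)$. It is also counted by $r(R_x\mid I\cup C)$, and by the previous paragraph $e_i\notin\spn(e_{<i}\cup A^c_{t_i})$. By (R1), the last event has probability at most $\theta$.
\end{proof}

Over several rounds, the survival factors multiply.

\begin{lemma}\label{lem:ladder}
Run $N$ rounds with fixed reserves $R^1,\dots,R^N$, starting from a possibly random set $I^0$. Let $I^j$ be the accepted set after round $j$. Suppose that round $j$ satisfies (i) and (ii) of Lemma~\ref{lem:round} with parameter $\theta_j$, and that $R^{j+1}_x\subseteq\spn(R^j_x)$ for all $j<N$ and all $x$. Put $P_j=\theta_1\cdots\theta_j$. Then for every $j$, every $x$ and every fixed set $C$,
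\begin{align}
\E[r(R^j_x\mid I^j\cup C)]&\le P_j\cdot r(R^1_x\mid C),\label{eq:fill}\\
\E[\Phi_x(I^N,R^N)]&\ge\E[\Phi_x(I^0,R^1)]-\sum_{j=1}^{N-1}P_j\cdot r(R^1_x\mid R^{j+1}_x).\label{eq:ledger}
\end{align}
\end{lemma}
\begin{proof}
For $j=1$, inequality~\eqref{eq:fill} follows from (ii). For $j>1$, property (ii) and the nesting of the reserves give
\[
\E[r(R^j_x\mid I^j\cup C)]\le\theta_j\cdot\E[r(R^j_x\mid I^{j-1}\cup C)]\le\theta_j\cdot\E[r(R^{j-1}_x\mid I^{j-1}\cup C)],
\]
and~\eqref{eq:fill} follows by induction.

By (i), the potential can fall only when the reserve changes. By~\eqref{eq:chain},
\[
\Phi_x(I^j,R^j)-\Phi_x(I^j,R^{j+1})\le r(R^j_x\mid I^j\cup R^{j+1}_x).
\]
Applying~\eqref{eq:fill} with $C=R^{j+1}_x$ and summing over $j$ proves~\eqref{eq:ledger}.
\end{proof}

\subsection{The Opening Phase}

Fix a $(4,1/2)$-reserve $R$. For each distinct value $t$ among its levels, let $R_{>t}=\{e_i:t_i>t\}$ and define the \emph{layer} $L_t=\spn(R_t)\setminus\spn(R_{>t})$. The layers partition $E$. The opening phase starts from $I=\emptyset$ and lasts four blocks.

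\begin{tcolorbox}[title=Opening Phase]
\textbf{When an element $e\in L_t$ arrives with score $y$:} accept it if and only if $y>t$ and $e\notin\spn\big(R_{>t}\cup(I\cap L_t)\big)$.
\end{tcolorbox}

\begin{lemma}\label{lem:open}
After the opening phase, $I$ is independent and $\E[\Phi_x(I,R)]\ge\E[r(R_x\cup A^2_x)]$ for all $x$.
\end{lemma}
\begin{proof}
Each set $I\cap L_t$ is independent after contracting $R_{>t}$, and all higher layers lie in $\spn(R_{>t})$. Adding the layers in decreasing order of $t$ shows that $I$ is independent.

Split $I$ into $I^{\rm in}=I\cap\spn(R_x)$ and $I^{\rm out}=I\setminus I^{\rm in}$. The set $I^{\rm out}$ comes from the layers with $t<x$, so by the same argument it is independent after contracting $R_x$. This gives $r(R_x\mid I)=r(R_x)-|I^{\rm in}|$. The set $I^{\rm in}$ comes from the layers with $t\ge x$, so all its scores exceed $x$. Hence
\[
\Phi_x(I,R)=r(R_x)+|I^{\rm out}\cap I_x|.
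\]

Next let $e\in L_t$ with $t<x$. Applying (R2) at levels just above $t$ and using continuity, we get $\Pr[e\notin\spn(R_{>t}\cup A^4_t)]\ge1/2$. Fix one of the four copies of $e$. With probability at least $1/2$, the element $e$ is not spanned by $R_{>t}$ and all the \emph{other} arrivals of the phase with score above $t$. This event is independent of the score of the fixed copy. If it occurs and that score exceeds $x$, the copy is accepted. Summing over the four copies and over $e$,
\[
\E[|I^{\rm out}\cap I_x|]\ge2\sum_{e\notin\spn(R_x)}\Pr[e\in A_x]\ge\E[r(A^2_x\mid R_x)].\qedhere
\]
\end{proof}

\subsection{Upper Bound on the Competition Complexity}

We can now state the whole algorithm.

\begin{tcolorbox}[title=Multi-reserve Algorithm]
\textbf{Set $J=\lceil\log\log(1/\epsilon)\rceil$, and $\eta_j=2^{-2^{j-1}-1}$ for $j=1,\dots,J$.}
\begin{itemize}
\item Run the opening phase with the $(4,1/2)$-reserve $R$.
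\item Run six rounds with the same reserve $R$.
\item For $j=1,\dots,J$, run one round with a $(2,\eta_j)$-reserve.
\end{itemize}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm uses $4+24+2J$ blocks. It has $N=6+J$ rounds, with $R^1=\dots=R^6=R$. By Lemmas~\ref{lem:nested} and~\ref{lem:round}, we may apply Lemma~\ref{lem:ladder}. Multiplying out the parameters gives
\begin{equation}\label{eq:cancel}
P_{6+j}=2^{-2^j-j-5}\quad(0\le j\le J),\qquad\frac{P_{6+j}}{\eta_{j+1}}=2^{-j-4}\quad(0\le j<J).
\end{equation}
In particular, $P_N\le\epsilon/32$.

The first five terms of the sum in~\eqref{eq:ledger} are zero. For $0\le j<J$, Lemmas~\ref{lem:small} and~\ref{lem:large} give
\[
r(R_x\mid R^{7+j}_x)\le8\cdot\E[r(A_x\mid R^{7+j}_x)]\le\frac{8\,s(x)}{\eta_{j+1}}.
\]
By~\eqref{eq:cancel}, the whole sum is at most $\sum_{j\ge0}2^{-j-1}s(x)=s(x)$. By Lemma~\ref{lem:open}, the expected potential after the opening phase is at least $\E[r(A_x^2)]=\E[r(A_x)]+s(x)$. Consequently,
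\begin{equation}\label{eq:exact}
\E[\Phi_x(I^N,R^N)]\ge\E[r(A_x)].
\end{equation}

It remains to bound the rank that is still reserved at the end. By~\eqref{eq:fill} and Lemma~\ref{lem:small}, both with $C=\emptyset$,
\[
\E[r(R^N_x\mid I^N)]\le P_N\cdot r(R_x)\le8P_N\cdot\E[r(A_x)]\le\epsilon\cdot\E[r(A_x)].
\]
Subtracting this from~\eqref{eq:exact} yields~\eqref{eq:goal}.
\end{proof}

\section{Linear Matroids}\label{sec:linear}

In this section we prove the two halves of Theorem~\ref{thm:linear}.

\subsection{Upper Bound on the Competition Complexity}

Regard the elements as vectors over some field, and extend $r$ and $\spn$ to arbitrary sets of vectors. The rule of a round and Lemma~\ref{lem:ladder} make sense for any family of subspaces that shrinks as $x$ grows. We construct such families by the uncrossing argument familiar from principal partitions and from Topkis~\cite{Top78}.

Keep the $(4,1/2)$-reserve $R$. For subspaces $T\subseteq\spn(R_x)$, define
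\[
f_{x,\theta}(T)=\theta\cdot r(T)-\E[r(T\mid A_x)].
\]
This function takes finitely many values. Let $W^\theta_x$ be a maximizer of largest dimension.

\begin{lemma}\label{lem:subspace}
Let $0<\theta<1$.
\begin{enumerate}
\item[(a)] If $x'\le x$ and $\theta'\ge\theta$, then $W^\theta_x\subseteq W^{\theta'}_{x'}$.
\item[(b)] $r(R_x\mid W^\theta_x)\le\E[r(R_x\mid A_x)]/\theta$.
\item[(c)] A round of \emph{one} block with the family $W^\theta$ satisfies (i) and (ii) of Lemma~\ref{lem:round}.
\end{enumerate}
\end{lemma}
\begin{proof}
For subspaces $T\subseteq U$ we have
\begin{equation}\label{eq:diff}
f_{x,\theta}(U)-f_{x,\theta}(T)=\theta\cdot r(U\mid T)-\E[r(U\mid T\cup A_x)].
\end{equation}

(a) Write $f,W$ for the pair $(x,\theta)$ and $f',W'$ for the pair $(x',\theta')$. On subspaces, dimension is modular and $r(\cdot\mid A)$ is submodular, so $f'$ is supermodular. Also, \eqref{eq:diff} does not decrease when $x$ falls or $\theta$ rises. Hence
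\[
f'(W+W')-f'(W')\ge f'(W)-f'(W\cap W')\ge f(W)-f(W\cap W')\ge0.
\]
Since $W+W'\subseteq\spn(R_{x'})$, this subspace also maximizes $f'$. By the choice of $W'$, it equals $W'$.

(b) Take $T=W^\theta_x$ and $U=\spn(R_x)$ in~\eqref{eq:diff}. The left side is at most zero, so
\[
\theta\cdot r(R_x\mid W^\theta_x)\le\E[r(R_x\mid W^\theta_x\cup A_x)]\le\E[r(R_x\mid A_x)].
\]

(c) The proof of (i) used only that the family shrinks, which is part (a). For (ii), write $W_x=W^\theta_x$. Given any set $D$, take $U=W_x$ and $T=W_x\cap\spn(D)$ in~\eqref{eq:diff}. The left side is nonnegative, and $r(W_x\mid T)=r(W_x\mid D)$ by modularity. Thus
\begin{equation}\label{eq:hered}
\E[r(W_x\mid D\cup A_x)]\le\E[r(W_x\mid T\cup A_x)]\le\theta\cdot r(W_x\mid D).
\end{equation}

Let $\{0\}=U_0\subset U_1\subset\cdots$ be the distinct subspaces in the family, and let $u_i=\sup\{x:W_x=U_i\}$. By continuity, \eqref{eq:hered} holds with $U_i$ in place of $W_x$ and $A_{u_i}$ in place of $A_x$. For $i\ge1$, an arrival with score $y>u_i$ has $W_y\subseteq U_{i-1}$, so it lies in $\spn(I'\cup U_{i-1})$. If $W_x=U_p$, it follows that
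\[
r(W_x\mid I'\cup C)=\sum_{i=1}^p r(U_i\mid U_{i-1}\cup I'\cup C)\le\sum_{i=1}^p r(U_i\mid U_{i-1}\cup I\cup C\cup A_{u_i}).
\]
By~\eqref{eq:hered}, the expectation is at most $\theta\sum_{i=1}^p r(U_i\mid U_{i-1}\cup I\cup C)=\theta\cdot r(W_x\mid I\cup C)$.
\end{proof}

Now run the multi-reserve algorithm with one block and the family $W^{\eta_j}$ in round $6+j$. This takes $28+J$ blocks. Since $W^{\eta_1}_x\subseteq\spn(R_x)$, parts (a) and (c) allow us to apply Lemma~\ref{lem:ladder}. By part (b) and~\eqref{eq:cancel}, the sum in~\eqref{eq:ledger} is at most $\E[r(R_x\mid A_x)]$. By Lemma~\ref{lem:open}, the expected potential after the opening phase is at least
\[
\E[r(R_x\cup A_x)]=\E[r(A_x)]+\E[r(R_x\mid A_x)].
\]
So~\eqref{eq:exact} holds again, and the last paragraph of the proof of Theorem~\ref{thm:main} applies unchanged. This proves the upper bound in Theorem~\ref{thm:linear}.

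\subsection{Lower Bound on the Competition Complexity}

The order $\Omega(\log\log(1/\epsilon))$ is known~\cite{BCDV24,BCD+24}; here we need the leading constant. As in~\cite{BCD+24}, we use two-valued variables that arrive in increasing order of value.

Fix $k$ and let $N=k+2$. Put $B_j=2^{2^{j+1}-j-1}$, so that $B_0=2$, $B_2=32$ and $B_{j+1}=2^jB_j^2$. Let $\kappa_j=B_j/B_N$. Each block consists of independent variables $Z_{N-1},\dots,Z_0$ in this order, and only one arrival may be accepted overall. The variable $Z_j$ equals $0$ with probability $g_j$ and equals $1-\kappa_j$ otherwise. The probabilities are defined by
\[
g_0g_1\cdots g_j=2^{-j}/B_{j+1}\qquad(0\le j<N),
\]
which implies $g_j\le1/2$. Call one minus the reward the \emph{shortfall}. The prophet's expected shortfall is at most
\[
\kappa_0+\sum_{j<N}g_0\cdots g_j\cdot\kappa_{j+1}\le4/B_N.
\]

Let $V_t$ be the least expected shortfall of an online algorithm with $t$ blocks. We claim that $V_t\ge\kappa_{N-t}/2$ for $t\le k$. This holds for $t=0$, as $V_0=1$. Assume it for some $t<k$, and let $j=N-t-1$. By backward induction, an optimal policy for $t+1$ blocks fixes a set $S$ of indices for the first block, and accepts the first nonzero $Z_i$ with $i\in S$. There are two cases.
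\begin{itemize}
\item Some index in $S$ is at least $j$. The largest one arrives first and is accepted with probability at least $1/2$. So $V_{t+1}\ge\kappa_j/2$.
\item All indices in $S$ are below $j$. With probability at least $g_0\cdots g_{j-1}$, nothing is accepted in the first block. So $V_{t+1}\ge\frac{2^{1-j}}{B_j}\cdot\frac{\kappa_{j+1}}{2}=\kappa_j$.
\end{itemize}
This proves the claim, and hence $V_k\ge16/B_N$. If $k\le\log\log(1/\epsilon)-3$, then $\epsilon\le1/B_N$, and
\[
\OPT-\ALG\ge12/B_N>\epsilon\ge\epsilon\cdot\OPT.
\]
The proof of Theorem~\ref{thm:linear} is complete.

\section{Cost Minimization}\label{sec:cost}

Now the $X_e$ are costs, and the algorithm must end with a basis. Let $\OPT>0$ be the expected cost of a minimum basis in one block. Let $\mu<\infty$ be the least expected cost of a fixed basis, so that $M=\mu/\OPT\ge1$.

We replace each score $Y_e$ by $1-Y_e$. Then for each $z$ there is a level $x(z)$ with $\{e:X_e\le z\}=A_{x(z)}$ almost surely. Writing $\delta(x)=r(E)-\E[r(A_x)]$, we have $\OPT=\int_0^\infty\delta(x(z))\,\d z$.

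After the rounds, we use one more block. Before seeing it, we choose a set of least expected cost that completes $I^N$ to a basis, and we buy that set.

\begin{lemma}\label{lem:cost}
Suppose that the rounds satisfy the hypotheses of Lemma~\ref{lem:ladder}, and that $r(E)-\E[\Phi_x(I^N,R^N)]\le\alpha\cdot\delta(x)$ for all $x$. Then $\ALG\le(\alpha+P_NM)\cdot\OPT$.
\end{lemma}
\begin{proof}
We have $|I^N|+r(R^N_x\mid I^N)\le r(E)$. So at most $r(E)-\Phi_x(I^N,R^N)$ elements of $I^N$ have a score of at most $x$. Taking $x=x(z)$ and integrating over $z$ bounds the expected cost of $I^N$ by $\alpha\cdot\OPT$.

Let $C_z=\{e:\E[X_e]\le z\}$. By the greedy algorithm, the expected cost of the completion, given $I^N$, is $\int_0^\infty r(E\mid I^N\cup C_z)\,\d z$. Every reserve is a basis at level $0$. Thus~\eqref{eq:fill} with $x=0$ bounds the expectation of this integral by $P_N\int_0^\infty r(E\mid C_z)\,\d z=P_N\cdot\mu$.
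\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
(a) Run the multi-reserve algorithm with $\epsilon/M$ in place of $\epsilon$. By~\eqref{eq:exact}, Lemma~\ref{lem:cost} applies with $\alpha=1$, and $P_NM\le\epsilon$.

(b) If $M=1$, buy the best fixed basis. Otherwise let $\theta=M^{-2^{-J}}$. Skip the opening phase and run $J$ rounds, where $R^j$ is a $(2,\theta_j)$-reserve with $\theta_j=\theta^{2^{j-1}}$. With $P_0=1$, we have $P_j=\theta^{2^j-1}$. Therefore
\[
P_j/\theta_{j+1}=1/\theta\quad(0\le j<J),\qquad P_JM=1/\theta.
\]
This is the cancellation of~\cite[Lemma 4.3]{LW26}. By~\eqref{eq:chain}, Lemma~\ref{lem:large} and $s(x)\le\delta(x)$,
\[
r(E\mid R^j_x)\le\E[r(A_x\mid R^j_x)]+\delta(x)\le2\delta(x)/\theta_j.
\]
Since $\Phi_x(\emptyset,R^1)=r(R^1_x)$, inequality~\eqref{eq:ledger} gives
\[
r(E)-\E[\Phi_x(I^J,R^J)]\le\sum_{j=0}^{J-1}P_j\cdot r(E\mid R^{j+1}_x)\le\frac{2J}{\theta}\cdot\delta(x).
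\]
By Lemma~\ref{lem:cost}, the competitive ratio is at most $(2J+1)/\theta$.
\end{proof}

\paragraph{Remark.}
Consider one choice among $n$ IID costs in $[1,b]$, with survival function $z^{-1/n}$ on $[1,b)$. The proof of~\cite[Theorem 3.2]{LW26} shows that the prophet pays $1+\ln b$, while an online algorithm with $t$ observations pays at least $b^{(1-1/n)^t}$. Taking $n=2$ and $t=2k$ gives a ratio of at least $b^{4^{-k}}/(1+\ln b)$ with $k$ blocks. So the optimal exponent of $b$ is $2^{-\Theta(k)}$.

\section{Intersection of Two Matroids}\label{sec:two}

Our last result rests on a familiar gap in sparse random graphs, between a maximum matching and one built greedily (see~\cite{DFP93}).

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\lambda=6\ln(e/\epsilon)$ and let $n$ be large. Each edge of $K_{n,n}$ independently has value $1$ with probability $\lambda/n$, and value $0$ otherwise. The edges of a block arrive in any fixed order, and the accepted edges must form a matching.

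Suppose that a block has no matching of value at least $(1-\epsilon)n$. By K\"onig's theorem, there are vertex sets $S$ and $T$ on opposite sides with $|S|+|T|>(1+\epsilon)n$ and no edge of value $1$ between them. Say $p=|S|\le|T|$. Then $p>\epsilon n$, $|T|>n/2$ and $n-|T|<p$. For a given $p$ there are at most $2(en/p)^{2p}\le2(e/\epsilon)^{2p}$ such pairs of sets. Each pair has no edge of value $1$ with probability at most $e^{-\lambda p/2}=(e/\epsilon)^{-3p}$. The union bound over $p>\epsilon n$ tends to zero, so $\OPT\ge(1-2\epsilon)n$ for large $n$.

Now take any online algorithm with $k$ blocks, and let $d=\lfloor n/(2k\lambda)\rfloor$. Consider the first moment, if there is one, at which it holds $n-d$ edges of value $1$. All further value must come from the $d^2$ pairs of vertices that those edges leave uncovered. These pairs have at most $kd^2$ remaining arrivals, each of expected value $\lambda/n$. Hence
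\[
\ALG\le n-d+kd^2\lambda/n\le n-d/2.
\]
If $\ALG\ge(1-\epsilon)\cdot\OPT$, then $d\le6\epsilon n$. Letting $n\to\infty$ gives $k\ge1/(12\epsilon\lambda)$.
\end{proof}

\section{Conclusion}

We have shown that the competition complexity of the matroid prophet inequality is $\Theta(\log\log(1/\epsilon))$, and that for linear matroids it matches the single-item complexity up to an additive constant. The same reserves give the optimal order for minimum-cost bases. Two questions remain. For matroids that are not linear, we know only that the leading constant lies between $1$ and $2$. For edge arrivals, we have given a lower bound but no matching upper bound.

\end{document}
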